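# The parabolic Anderson model on a closed surface via the fundamental theorem of calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahlqvist, Diehl and Driver proved that $\partial_tu=\Delta u+u\xi$ is well posed on a closed Riemannian surface by extending regularity structures to manifolds. We give a short proof of their theorem, for the same data and in the same solution space, on any finite time interval. The singular product is obtained by integrating one explicit derivative with respect to a scale parameter. Distributions are only ever multiplied by smooth functions. The inputs are the classical heat kernel bound and, for white noise, the equivalence of Gaussian moments.

## 1. Introduction

### 1.1 The theorem

Let $M$ be a closed connected Riemannian surface with distance $d$, heat semigroup $P_t=e^{t\Delta}$ and heat kernel $p_t$. Fix $T>0$ and a number $\delta>0$ smaller than the injectivity radius. Times $s,t$ lie in $[0,T]$ and scales $\tau,\sigma$ lie in $(0,T]$. Families of distributions are understood to be weakly measurable in time, so that time integrals make sense.

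Let $B_{\tau,x}$ be the closed ball with centre $x$ and radius $r_\tau=\delta\sqrt{\tau/T}$. For a smooth function $f$ and a distribution $\eta$, put
$$
|f|_{\tau,x}=\sum_{k=0}^2\tau^{k/2}\sup_{B_{\tau,x}}|\nabla^kf|,\qquad [\eta]_{\tau,x}=\sup_\phi|\langle\eta,\phi\rangle| .
$$
The second supremum is over *bumps*: smooth $\phi$ supported in $B_{\tau,x}$ with $|\phi|_{\tau,x}\le1/\tau$. Up to constant factors, these are the test functions $\varphi_x^\lambda$ of [DDD], with $\lambda^2=\tau/T$.

Fix $\alpha\in(-4/3,-1)$ and $\gamma\in(-\alpha,2\alpha+4)$, and set
$$
a=1+\alpha/2,\qquad b=\gamma/2-a,\qquad \theta=2a+b-1 .
$$
Then $0<b<a<\frac12$, $\theta>0$ and $1<\gamma<2$. The norm of $C^\alpha(M)$ is $\|\eta\|_\alpha=\sup_{\tau,x}\tau^{1-a}[\eta]_{\tau,x}$.

We now write out the definitions of [DDD, §§3, 5–7] in components.

**Data.** The data are distributions $\xi$ and $(Z_t)_{t\le T}$ such that, with $\nu_t=\int_0^tP_s\xi\,ds$ and some $K<\infty$,
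$$
[\xi]_{\tau,x}\le K\tau^{a-1},\qquad [Z_t-\nu_t(x)\xi]_{\tau,x}\le K\tau^{2a-1}. \tag{1}
$$
Here $Z_t$ stands for the product $\nu_t\xi$. In [DDD] the data are $Z^t_x=Z_t-\nu_t(x)\xi$. The compatibility condition imposed there says exactly that $Z^t_x+\nu_t(x)\xi$ does not depend on $x$.

**Solution space.** A *modelled distribution*, that is, an element of the space $\mathcal D_T^{\gamma,a}(M,\mathcal W)$ of [DDD], is a bounded triple $(u_t(x),u'_t(x),\omega_t(x))\in\mathbb R\times\mathbb R\times T_x^*M$ with the following property. Put $\ell_{t,x}(y)=\omega_t(x)(\exp_x^{-1}y)$. Then, uniformly in $s,t$ and $d(x,y)\le\delta$,
$$
\begin{aligned}
|u_t(y)-u_t(x)-u'_t(x)(\nu_t(y)-\nu_t(x))-\ell_{t,x}(y)|&\lesssim d(x,y)^\gamma,\\
|\omega_t(y)-\nabla\ell_{t,x}(y)|&\lesssim d(x,y)^{\gamma-1},\\
|u'_t(y)-u'_t(x)|&\lesssim d(x,y)^{2b},\\
|u_t(x)-u_s(x)|&\lesssim|t-s|^a .
\end{aligned}\tag{2}
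$$

**Product.** A family $(F_t)$ is a *product* of this triple with $\xi$ if, for some $\theta'>0$ and uniformly in $t,\tau,x$,
$$
\big[F_t-u_t(x)\xi-u'_t(x)(Z_t-\nu_t(x)\xi)-\ell_{t,x}\xi\big]_{\tau,x}\lesssim\tau^{\theta'}. \tag{3}
$$
This is the property that defines the reconstruction $\mathcal R_tm^\Xi$ in [DDD]. We do not assume that products exist or are unique.

**Equation.** A *solution* with initial value $u_0$ is a modelled distribution that has a product $F$ with
$$
u_t=P_tu_0+\int_0^tP_{t-s}F_s\,ds,\qquad u'=u,\qquad \omega_t(x)=\nabla\big(u_t-u_t(x)\nu_t\big)(x). \tag{4}
$$
In the last formula the number $u_t(x)$ is held fixed. These are the three components of the fixed point equation $U=\mathcal K[m^\Xi U]+V$ of [DDD].

**Theorem A.** *For every $T>0$, all data satisfying (1) and every $u_0\in C^\infty(M)$, there is exactly one solution on $[0,T]$.*

**Theorem B.** *Let $\xi$ be white noise on $M$ and let $q_s(x)=p_s(x,x)$. Almost surely, the integrals*
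$$
Z_t=\int_0^t(\xi\,P_s\xi-q_s)\,ds
$$
*converge in $C^\alpha(M)$, and $(\xi,Z)$ satisfies (1) with a finite random $K$.*

Theorem A is the main theorem of [DDD, §7], where it is stated for small $T$ and $\gamma\in(4/3,2\alpha+4)$. Theorem B is its probabilistic input [DDD, §8], with the same renormalisation.

### 1.2 Known proofs

On the torus the equation was solved by Hairer [H] and by Gubinelli, Imkeller and Perkowski [GIP]. On surfaces there are three established routes.

- **Regularity structures.** This is the route of [DDD], generalised by Hairer and Singh [HS]. Shorter semigroup proofs of the underlying reconstruction and Schauder theorems are given in [HT].
- **Paracontrolled calculus.** This is due to Bailleul and Bernicot [BB]. See [Mo, BDM] for the Anderson operator on surfaces.
- **The exponential transform.** This is the simplest route I know. Hairer and Labbé [HL] introduced it for this equation on $\mathbb R^2$. Its version for quadratic forms is in [MvZ] and in Mouzard and Ouhabaz [MO], who work on the torus and note that their construction applies to closed manifolds.

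The exponential transform gives global solutions and allows rough initial values, which neither [DDD] nor this paper considers. It solves a transformed equation. To deduce Theorem A from it, one would still have to build the transform from general data (1) and prove a chain rule for the product (3).

### 1.3 What is new

The contribution is the proof. We regularise $u_t$ by running the heat flow from an earlier time, $u_t^\tau=P_\tau u_{t-\tau}$, and define
$$
u_t\xi:=\lim_{\tau\to0}\,u_t^\tau\,\big(\xi+Z_t-\nu_t^\tau\xi\big).
$$
The $\tau$-derivative of this expression has two terms, both of size at most $\tau^{\theta-1}$. Integrating it constructs the product and gives the contraction estimate at the same time.

| Step | [DDD] | Exponential transform | This paper |
|---|---|---|---|
| Product | Models on bundles, wavelet reconstruction theorem | Change of unknown, product theorem in Besov spaces | Integrate identity (10) |
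| Solving | Schauder estimate for modelled distributions | Besov smoothing estimates, or duality and closed forms | The same integral, Neumann series |
| Noise | Recentred covariance estimates, wavelet and Kolmogorov criteria | Wick square of $\nabla\Delta^{-1}\xi$ by singular kernel or Fourier estimates, then wavelets or Besov embedding | The bound $\int p_s(x,y)^2dy\lesssim1/s$, Hölder's inequality |

The exponential transform reduces the equation to Young's product theorem, which it then quotes. Here Young's estimate for Duhamel integrals is the case $v=0$ of Lemma 3, and the singular case costs one more term in the same computation.

Sections 2 and 3 solve the equation. Section 4 translates the result into the form (2)–(4), and Section 5 treats white noise. Section 6, which is not needed for Theorems A and B, adds stability and convergence of smooth approximations.

**Borrowed ideas.** Differentiating a truncated effective force in the scale is the idea of the renormalisation group and flow methods of Kupiainen [K] and Duch [D]. See also [CF], and [FMM] for Anderson operators in flat space. The pairs $(u,v)$ below follow Gubinelli's controlled paths [G]. Otto and Weber [OW] used a semigroup to compare scales in singular products. No result of these papers, or of [DDD], is used.

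### 1.4 The two facts we quote

**Heat kernel bound.** For $j,k\le2$ and $\tau$ in a bounded interval,
$$
|\nabla_x^j\nabla_y^kp_\tau(x,y)|\lesssim\tau^{-1-(j+k)/2}\big(1+d(x,y)/\sqrt\tau\big)^{-4}. \tag{H}
$$
This follows by differentiating the classical expansion $p_\tau=\tau^{-1}e^{-d^2/4\tau}\Phi+O(\tau)$. Here $\Phi(\tau,x,y)$ is smooth up to $\tau=0$ and supported in $\{d<\delta\}$, and the error is measured in $C^4(M\times M)$ [BGV, Theorem 2.30].

**Gaussian moments.** On the first and second Wiener chaos, $\|X\|_{L^m}\le(m-1)\|X\|_{L^2}$ for $m\ge2$ [J, Theorem 5.10].

In Sections 2 and 3, implicit constants depend only on $M,\delta,T,a,b,K$.

## 2. Smoothing

**Lemma 1.**

(a) $|fg|_{\tau,x}\lesssim|f|_{\tau,x}|g|_{\tau,x}$, $\ [f\eta]_{\tau,x}\lesssim|f|_{\tau,x}[\eta]_{\tau,x}$, and $[f]_{\tau,x}\lesssim\sup_{B_{\tau,x}}|f|$.

(b) If $\tau\le\sigma$, then $[\eta]_{\sigma,x}\lesssim\sup_y[\eta]_{\tau,y}$.

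(c) If $[\eta]_{\tau,y}\le A\,(1+d(x,y)/\sqrt\tau)$ for all $y$, then $|P_\tau\eta|_{\tau,x}\lesssim A$.

*Proof.* Part (a) follows from the Leibniz rule and $\operatorname{vol}B_{\tau,x}\asymp\tau$. We use it below without comment.

Take a smooth $\psi\ge0$ that equals $1$ near $0$ and vanishes on $[\frac12,\infty)$. Put
$$
\chi_y(z)=\frac{\psi(d(y,z)^2/r_\tau^2)}{\int_M\psi(d(y',z)^2/r_\tau^2)\,dy'} .
$$
Then $\chi_y$ is supported in $B_{\tau,y}$, $|\chi_y|_{\tau,y}\lesssim1/\tau$, and $\int\chi_y\,dy=1$. So for every smooth $\phi$,
$$
|\langle\eta,\phi\rangle|\le\int_M|\langle\eta,\chi_y\phi\rangle|\,dy\lesssim\int_M[\eta]_{\tau,y}\,|\phi|_{\tau,y}\,dy. \tag{5}
$$

For (b), let $\phi$ be a bump on $B_{\sigma,x}$. Then $|\phi|_{\tau,y}$ is at most $1/\sigma$ and vanishes when $d(x,y)>2r_\sigma$. Apply (5).

For (c), apply (5) to $\phi=\tau^{j/2}\nabla_z^jp_\tau(z,\cdot)$ with $z\in B_{\tau,x}$ and $j\le2$. By (H), the result is at most a constant times $A\int\tau^{-1}(1+d(x,y)/\sqrt\tau)^{-3}dy\lesssim A$. ∎

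By (b), a distribution with $\sup_y[\eta]_{\tau,y}\to0$ as $\tau\to0$ is zero. Hence **a triple has at most one product**.

Let $\mu\ge1$ be a parameter. Let $\mathcal X$ be the space of pairs $u=(u_0,Lu)$, where $u_0\in C^\infty(M)$ and $(Lu_t)_{t\le T}$ is a family of distributions, such that
$$
\|u\|=\mu\sup_t\|P_tu_0\|_{C^2}+\sup_te^{-\mu t}\|Lu_t\|_\alpha<\infty .
$$
With such a pair we associate the functions
$$
u_t=P_tu_0+\int_0^tP_\rho Lu_{t-\rho}\,d\rho,\qquad u_t^\tau=P_tu_0+\int_{\tau\wedge t}^tP_\rho Lu_{t-\rho}\,d\rho . \tag{6}
$$
Thus $L$ stands for $\partial_t-\Delta$. The function $u^\tau_t$ is smooth. It equals $P_\tau u_{t-\tau}$ for $\tau\le t$, and it does not depend on $\tau$ for $\tau\ge t$.

**Lemma 2.** *Let $u\in\mathcal X$, $c\in\{a,b\}$ and $A=\mu^{c-a}e^{\mu t}\|u\|$. Then:*

(i) $\|u_t\|_\infty\lesssim A$ and $\|u_t-u_t^\tau\|_\infty+|u_t^\tau-u_t(x)|_{\tau,x}\lesssim A\tau^c$.

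(ii) $|u_t(y)-u_t(x)|\lesssim A\,d(x,y)^{2c}$ and $|P_\tau u_t-u_t(x)|_{\tau,x}\lesssim A\tau^c$.

(iii) $\|u_t-u_s\|_\infty\lesssim A(t-s)^c$ for $s\le t$.

*Proof.* We have $\|P_tu_0\|_{C^2}\le A$. Lemma 1(c) and the inequality $e^{-\mu\rho}\le(\mu\rho)^{c-a}$ give
$$
\|\nabla^kP_\rho Lu_{t-\rho}\|_\infty\lesssim A\rho^{c-1-k/2}\qquad(k\le2).
$$
For $k=0$, integrate over $(0,t)$ and over $(0,\tau\wedge t)$. For $k=1,2$, integrate over $\rho>\tau$; since $c<\frac12$, this gives $\|\nabla^ku_t^\tau\|_\infty\lesssim A\tau^{c-k/2}$. With the mean value theorem, these bounds prove (i).

The first bound in (ii) follows from (i). Choose $\tau$ with $r_\tau=d(x,y)$ if $d(x,y)\le\delta$, and use the supremum bound otherwise. The second bound then follows from Lemma 1(c) applied to $u_t-u_t(x)$.

For (iii), take $\tau=t-s$ and write $u_t-u_s=(u_t-u_t^\tau)+(P_\tau u_s-u_s)$. ∎

The function $\nu$ corresponds to the pair $(0,\xi)\in\mathcal X$. Lemma 2 with $\mu=1$ and $c=a$ gives $|\nu_t^\tau-\nu_t(x)|_{\tau,x}\lesssim\tau^a$. By (1), therefore,
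$$
\zeta_t^\tau:=Z_t-\nu_t^\tau\xi\qquad\text{satisfies}\qquad[\zeta_t^\tau]_{\tau,x}\lesssim\tau^{2a-1}. \tag{7}
$$

## 3. The product and the fixed point

For $u,v\in\mathcal X$, we measure how closely $Lu$ resembles $v\xi$ by
$$
\|u;v\|=\sup_{t,\tau,x}e^{-\mu t}\tau^{1-a-b}\,[Lu_t-v_t(x)\xi]_{\tau,x}.
$$
Put $N(u,v)=\|u\|+\frac12\|v\|+\|u;v\|$. This is a norm on the space of pairs for which it is finite, and that space does not depend on $\mu$. For such a pair define
$$
Q_t^\tau=u_t^\tau\,\xi+v_t^\tau\,\zeta_t^\tau .
$$

**Lemma 3.** *The limit $Q_t=Q_t(u,v)=\lim_{\tau\to0}Q_t^\tau$ exists as a distribution. With $N=N(u,v)$ and $\kappa=\min(\theta,a-b)>0$,*
$$
[Q_t-Q_t^\sigma]_{\sigma,x}\lesssim Ne^{\mu t}\min(\sigma,1/\mu)^\theta, \tag{8}
$$
*and the element $w=(0,Q)$ of $\mathcal X$ satisfies*
$$
\|w\|+\|w;u\|\lesssim\mu^{-\kappa}N. \tag{9}
$$

*Proof.* For $\tau\ge t$, $Q_t^\tau$ is constant in $\tau$. Let $\tau<t$ and $s=t-\tau$. By (6), the functions $u_t^\tau,v_t^\tau,\nu_t^\tau$ are indefinite integrals in $\tau>0$, with values in every $C^k(M)$. So the product rule gives, for almost every $\tau$,
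$$
\boxed{\ -\partial_\tau Q_t^\tau=\big(P_\tau Lu_s-P_\tau v_s\cdot P_\tau\xi\big)\,\xi+\big(P_\tau Lv_s\big)\,\zeta_t^\tau\ } \tag{10}
$$

The definition of $\|u;v\|$ and Lemma 2(ii) give
$$
\begin{aligned}
[Lu_s-v_s(x)\xi]_{\tau,y}&\le[Lu_s-v_s(y)\xi]_{\tau,y}+|v_s(y)-v_s(x)|\,[\xi]_{\tau,y}\\
&\lesssim Ne^{\mu s}\tau^{a+b-1}\big(1+d(x,y)/\sqrt\tau\big).
\end{aligned}
$$
By Lemma 1(c),
$$
|P_\tau(Lu_s-v_s(x)\xi)|_{\tau,x}\lesssim Ne^{\mu s}\tau^{a+b-1}. \tag{11}
$$
We also have $|P_\tau v_s-v_s(x)|_{\tau,x}\lesssim Ne^{\mu s}\tau^b$ and $|P_\tau\xi|_{\tau,x}\lesssim\tau^{a-1}$. So the first bracket in (10) obeys the bound in (11) too. The second bracket obeys $|P_\tau Lv_s|_{\tau,x}\lesssim Ne^{\mu s}\tau^{a-1}$. By (1) and (7),
$$
[\partial_\tau Q_t^\tau]_{\tau,x}\lesssim Ne^{\mu s}\big(\tau^{2a+b-2}+\tau^{3a-2}\big)\lesssim Ne^{\mu t}\,e^{-\mu\tau}\tau^{\theta-1}.
$$
By Lemma 1(b), the same bound holds for $[\partial_\tau Q_t^\tau]_{\sigma,x}$ whenever $\sigma\ge\tau$. It is integrable at $\tau=0$, so the limit exists. Integrating over $(0,\sigma)$ gives (8).

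Next write
$$
Q_t-u_t(x)\xi=(Q_t-Q_t^\sigma)+(u_t^\sigma-u_t(x))\,\xi+v_t^\sigma\zeta_t^\sigma .
$$
By (8), (7) and Lemma 2(i) with $c=b$,
$$
[Q_t-u_t(x)\xi]_{\sigma,x}\lesssim Ne^{\mu t}\big(\mu^{-\theta}+\mu^{b-a}\sigma^{a+b-1}+\mu^{b-a}\sigma^{2a-1}\big)\lesssim\mu^{-\kappa}Ne^{\mu t}\sigma^{a+b-1}.
$$
This bounds $\|w;u\|$. Adding $[u_t(x)\xi]_{\sigma,x}\lesssim\mu^{b-a}Ne^{\mu t}\sigma^{a-1}$ bounds $\|w\|$. ∎

**Proposition 4.** *For each $u_0\in C^\infty(M)$ there is exactly one $u\in\mathcal X$ with initial value $u_0$ such that $\|u;u\|<\infty$ and $Lu=Q(u,u)$. It satisfies $\sup_t\|u_t\|_\infty\lesssim\sup_t\|P_tu_0\|_{C^2}$.*

*Proof.* Consider the linear map $\Lambda(u,v)=(w,u)$, with $w$ as in Lemma 3. By (9),
$$
N(w,u)\le\big(\tfrac12+C\mu^{-\kappa}\big)N(u,v).
$$
Fix $\mu$ so that this factor is at most $\frac34$. Let $f=(u_0,0)\in\mathcal X$. The equation
$$
(u,v)=(f,0)+\Lambda(u,v)
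$$
says exactly that $v=u$, that $u$ has initial value $u_0$, and that $Lu=Q(u,u)$.

Since $\Lambda$ is a contraction, there is at most one solution. The series $\sum_{n\ge0}\Lambda^n(f,0)$ provides one. It converges because its terms with $n\ge2$ lie in the space of pairs with zero initial values, which is complete. Its norm is at most $4\|f\|$, and Lemma 2(i) gives the last claim. ∎

## 4. Proof of Theorem A

It remains to show that Proposition 4 describes the same solutions as (2)–(4).

**Lemma 5.** *Let $u\in\mathcal X$ with $\|u;u\|<\infty$. Then the derivative $\omega_t(x)=\nabla(u_t-u_t(x)\nu_t)(x)$ exists, the triple $(u,u,\omega)$ is a modelled distribution, and $Q(u,u)$ is its product.*

*Proof.* Take $\mu=1$ and let constants depend on $N(u,u)$. The last two bounds in (2) follow from Lemma 2. The remaining estimates are uniform in $t$, and we mostly omit this index.

Put $h_x=u-u(x)\nu$ and $h_x^\sigma=u^\sigma-u(x)\nu^\sigma$. By (6),
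$$
h_x^\sigma=P_tu_0+\int_{\sigma\wedge t}^tG_\rho\,d\rho,\qquad G_\rho=P_\rho\big(Lu_{t-\rho}-u_t(x)\xi\big),
$$
and $h_x$ is the same expression with $\sigma=0$. By (11) and Lemma 2(iii), $|G_\rho|_{\rho,x}\lesssim\rho^{\gamma/2-1}$. Since $\gamma>1$, the formula
$$
\omega(x)=\nabla P_tu_0(x)+\int_0^t\nabla G_\rho(x)\,d\rho
$$
defines a bounded one-form. We check below that it is the stated derivative.

Let $E=h_x^\sigma-h_x(x)-\ell_x$. Note that $\ell_x(x)=0$, $\nabla\ell_x(x)=\omega(x)$ and $|\nabla^2\ell_x|\lesssim1$. Integrate $G_\rho(x)$ and $\nabla G_\rho(x)$ over $\rho<\sigma$. Integrate $\nabla^2G_\rho$ over $\rho>\sigma$, using $\gamma<2$ and $B_{\sigma,x}\subset B_{\rho,x}$. This gives
$$
|(h_x^\sigma-h_x)(x)|\lesssim\sigma^{\gamma/2},\qquad|\nabla h_x^\sigma(x)-\omega(x)|\lesssim\sigma^{(\gamma-1)/2},\qquad\sup_{B_{\sigma,x}}|\nabla^2E|\lesssim\sigma^{\gamma/2-1}. \tag{12}
$$
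The first two quantities are $|E(x)|$ and $|\nabla E(x)|$. Taylor's formula along geodesics from $x$ therefore yields
$$
|E|_{\sigma,x}\lesssim\sigma^{\gamma/2}. \tag{13}
$$

Given $y$ with $0<d(x,y)\le\delta$, choose $\sigma$ with $r_\sigma=d(x,y)$. Direct substitution gives
$$
\begin{aligned}
h_x(y)-h_x(x)-\ell_x(y)&=E(y)+(h_y-h_y^\sigma)(y)+(u(y)-u(x))\,(\nu-\nu^\sigma)(y),\\
\omega(y)-\nabla\ell_x(y)&=\nabla E(y)+\big(\omega(y)-\nabla h_y^\sigma(y)\big)-(u(y)-u(x))\,\nabla\nu^\sigma(y).
\end{aligned}
$$
In each line, bound the three terms by (13), by (12) at the point $y$, and by Lemma 2, respectively. Since $2a>\gamma/2$, the two lines are $O(\sigma^{\gamma/2})$ and $O(\sigma^{(\gamma-1)/2})$. These are the first two bounds in (2). The first also shows that $h_x$ is differentiable at $x$, with derivative $\omega(x)$.

Finally, for every $\sigma$,
$$
Q-u(x)\xi-u(x)(Z-\nu(x)\xi)-\ell_x\xi=(Q-Q^\sigma)+E\,\xi+(u^\sigma-u(x))\,\zeta^\sigma .
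$$
By (8), (13), (7) and Lemma 2(i), each term on the right has $[\,\cdot\,]_{\sigma,x}\lesssim\sigma^\theta$. This is (3). ∎

**Existence.** Apply Lemma 5 to the element $u$ of Proposition 4. The triple $(u,u,\omega)$ has the product $F=Q(u,u)=Lu$, so (4) holds.

**Uniqueness.** Let $(u,u,\omega)$ be any solution, with product $F$. Since $|\ell_{t,x}|_{\tau,x}\lesssim\tau^{1/2}$, the bounds (1) and (3) give
$$
[F_t-u_t(x)\xi]_{\tau,x}\lesssim1+\tau^{2a-1}+\tau^{a-1/2}\lesssim\tau^{a+b-1}.
$$
So $(u_0,F)$ is an element of $\mathcal X$. By (4) its associated function is $u$, and $\|u;u\|<\infty$.

By (4) again, the given triple is the one constructed in Lemma 5. Hence $Q(u,u)$ is also a product of it. Products are unique, so $F=Q(u,u)$. Proposition 4 now determines $u$, and (4) determines $\omega$. ∎

## 5. Proof of Theorem B

Fix $m\ge2$ with $a+1/m<\frac12$. Let $\phi$ be a bump at scale $\tau$. Integrating the derivative of $\rho\mapsto(\tau-\rho)P_\rho\phi$ gives
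$$
\tau\phi=\int_0^\tau P_\rho\big(\phi-(\tau-\rho)\Delta\phi\big)\,d\rho .
$$
The function in brackets has $L^{m/(m-1)}$ norm $\lesssim\tau^{-1/m}$. By Hölder's inequality, every distribution $\eta$ therefore satisfies
$$
\|\eta\|_\alpha\lesssim\int_0^T\rho^{-a-1/m}\|P_\rho\eta\|_{L^m(M)}\,d\rho .
$$
Suppose that $\eta$ is random and that each $\langle\eta,\phi\rangle$ lies in the first or second Wiener chaos. Minkowski's inequality and the Gaussian moment bound give
$$
\big(\mathbb E\|\eta\|_\alpha^m\big)^{1/m}\lesssim\int_0^T\rho^{-a-1/m}\,\big\|(\mathbb E|P_\rho\eta|^2)^{1/2}\big\|_{L^m(M)}\,d\rho . \tag{14}
$$
By (H), $\|p_\rho(x,\cdot)\|_{L^2}\lesssim\rho^{-1/2}$. So if $\mathbb E\langle\eta,\phi\rangle^2\le A^2\|\phi\|_{L^2}^2$ for all smooth $\phi$, then the right side of (14) is $\lesssim A$.

This applies to $\xi$ with $A=1$, which proves the first bound in (1).

It also applies to $W_s=\xi P_s\xi-q_s$. Indeed, $\langle W_s,\phi\rangle$ is the double Wiener integral of $\phi(x)p_s(x,y)$, so
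$$
\mathbb E\langle W_s,\phi\rangle^2\le2\iint\phi(x)^2p_s(x,y)^2\,dx\,dy\lesssim s^{-1}\|\phi\|_{L^2}^2 .
$$
Thus $(\mathbb E\|W_s\|_\alpha^m)^{1/m}\lesssim s^{-1/2}$. Since $1/(1-a)<2$, the random variable $I=\int_0^T\|W_s\|_\alpha^{1/(1-a)}ds$ has finite mean. Almost surely, then, $Z_t=\int_0^tW_s\,ds$ converges absolutely, and Hölder's inequality gives
$$
\|Z_t-Z_s\|_\alpha\le I^{1-a}|t-s|^a\qquad\text{for all }s,t. \tag{15}
$$

Split the integral defining $Z_t$ at $\tau\wedge t$:
$$
Z_t-\nu_t(x)\xi=Z_{\tau\wedge t}+\big(\nu_t^\tau-\nu_t(x)\big)\xi-\int_{\tau\wedge t}^tq_s\,ds . \tag{16}
$$
In the seminorm $[\,\cdot\,]_{\tau,x}$, the first term is $O(\tau^{2a-1})$ by (15). So is the second, by Lemma 2(i) for $\nu$, which uses only the bound on $\xi$. The third is $O(\log(T/\tau))=O(\tau^{2a-1})$, because $q_s\lesssim1/s$. This proves the second bound in (1). ∎

*Remark.* The Hölder continuity of $Z_x^t=Z_t-\nu_t(x)\xi$ in time, also stated in [DDD, §8], follows too. By (15) and Lemma 2(iii), $[Z_x^t-Z_x^s]_{\tau,x}$ is $O(|t-s|^a\tau^{a-1})$. By Theorem B it is also $O(\tau^{2a'-1})$ for any $a'\in(a,\frac12)$. A weighted geometric mean gives $O(|t-s|^\beta\tau^{2a-1})$ for some $\beta>0$.

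## 6. Complement: stability and smooth approximation

**Proposition 6.** *Let $(\xi,Z)$ and $(\bar\xi,\bar Z)$ satisfy (1). Suppose that the differences*
$$
\xi-\bar\xi\qquad\text{and}\qquad(Z_t-\nu_t(x)\xi)-(\bar Z_t-\bar\nu_t(x)\bar\xi)
$$
*satisfy the respective bounds in (1) with a constant $D>0$ in place of $K$. Then the solutions with initial value $u_0$ satisfy $\sup_t\|u_t-\bar u_t\|_\infty\lesssim D\sup_t\|P_tu_0\|_{C^2}$.*

*Proof.* Give $\mathbb R^2$ the componentwise product and the submultiplicative norm
$$
\max(|z|,|\bar z|)+|z-\bar z|/D.
$$
The estimates of Sections 2 and 3 use only the triangle inequality and submultiplicativity for the values of functions and distributions. They therefore hold, with the same constants, for values in this algebra (test functions remain real).

The paired data satisfy (1) with constant $K+1$. By uniqueness, the solution with initial value $(u_0,u_0)$ is $(u,\bar u)$. The bound in Proposition 4 gives the claim. ∎

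**Corollary 7.** *Let $\xi$ be white noise, $\xi_\varepsilon=P_\varepsilon\xi$ and $C_{\varepsilon,t}=\int_0^tq_{s+2\varepsilon}\,ds$. As $\varepsilon\to0$, the classical solutions of*
$$
\partial_tu_\varepsilon=\Delta u_\varepsilon+(\xi_\varepsilon-C_{\varepsilon,t})u_\varepsilon,\qquad u_\varepsilon(0)=u_0,
$$
*converge in probability, uniformly on $[0,T]\times M$, to the solution given by Theorems A and B.*

*Proof.* Put $W_{\varepsilon,s}=\xi_\varepsilon P_s\xi_\varepsilon-q_{s+2\varepsilon}$ and
$$
Z_{\varepsilon,t}=\int_0^tW_{\varepsilon,s}\,ds=\nu_{\varepsilon,t}\,\xi_\varepsilon-C_{\varepsilon,t}.
$$
These data satisfy (1), by (16). For them $\zeta_t^\tau\to-C_{\varepsilon,t}$ uniformly as $\tau\to0$, so $Q_t(u,u)=(\xi_\varepsilon-C_{\varepsilon,t})u_t$. Hence their solution is $u_\varepsilon$.

The Wiener kernels of $\xi_\varepsilon$ and $W_{\varepsilon,s}$ are obtained from those of $\xi$ and $W_s$ by applying $P_\varepsilon$ and $P_\varepsilon\otimes P_\varepsilon$. These are $L^2$ contractions that converge strongly to the identity. Dominated convergence in (14) gives
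$$
\|\xi_\varepsilon-\xi\|_\alpha+\int_0^T\|W_{\varepsilon,s}-W_s\|_\alpha^{1/(1-a)}ds\longrightarrow0\quad\text{in probability}.
$$
This controls the differences of the first two terms in (16). For the third term,
$$
\Big|\int_{\tau\wedge t}^t(q_s-q_{s+2\varepsilon})\,ds\Big|\lesssim\log(1+2\varepsilon/\tau)\lesssim\varepsilon^{1-2a}\tau^{2a-1}.
$$
So Proposition 6 applies, with $D\to0$ in probability and $K$ bounded in probability. ∎
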